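\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cX{\mathcal X}

\title[Pantograph equations and algebraic independence]{Algebraic independence of solutions of pantograph equations by means of heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a theorem of Lindemann--Weierstrass type for the power series solutions of differential-$q$-difference equations with constant coefficients, such as $y'(x)=ay(qx)+by(x)$. Any finite family of such series, each with its own $q$, is algebraically independent over $\CC(x)$ unless a nontrivial linear combination with polynomial coefficients is an exponential polynomial. The only assumption on $q$ is that it is not a root of unity. The proof depends on a result about linear equations with polynomial coefficients and any number of complex dilations: a formal solution either satisfies a linear differential equation or satisfies no algebraic differential equation at all. This dichotomy comes from a gap in the growth of the height of the Taylor coefficients.

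\bigskip

{\parindent 0mm {\bf Mathematics Subject Classification 2020:} 34K06, 12H05, 39A13, 11J81}
\end{abstract}

\maketitle

\numberwithin{equation}{section}

\section*{Introduction}

Let $a$, $b$, $q$ be complex numbers with $aq\ne0$. The pantograph equation
\begin{equation}\label{equation:ab}
y'(x)=ay(qx)+by(x)
\end{equation}
goes back to \cite{KM,FMOT}, and its extension to systems is treated in \cite{Is}. Its formal solution with $y(0)=1$ is
\begin{equation}\label{equation:Y}
Y(a,b;q,x)=\sum_{n\ge0}\Bigl(\prod_{j=0}^{n-1}(aq^j+b)\Bigr)\frac{x^n}{n!}\,.
\end{equation}
For $(a,b)=(1,0)$ this is the deformed exponential function; see \cite{XZ} for recent work on its zeros.

In \cite{Zh}, Zhang uses the $\theta$-modular formula to connect \eqref{equation:Y} with canonical solutions at infinity. He presents this as a step towards a theory of special functions in which ordinary and basic hypergeometric terms are mixed. Such a theory has to answer two questions. Are its functions new, or can they be obtained from differential equations? And which identities hold among them? The present paper deals with both.

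For $q$-difference equations without derivatives much is known. A power series that satisfies both a linear $q$-difference equation and a linear differential equation over $\CC(x)$ is rational \cite{Ra}. The same holds for two $q$-difference equations with independent values of $q$; see \cite{BB,ScS}. Following the first order results of \cite{Ish,HS}, Adamczewski, Dreyfus and Hardouin \cite{ADH} proved that a power series solution of a linear $q$-difference equation is rational or differentially transcendental. With Wibmer \cite{ADHW}, they obtained the algebraic independence of two non-rational solutions attached to independent values of $q$.

The proofs in \cite{ADH,ADHW} use a Galois group acting on a solution space of finite dimension. When derivatives occur, no such space is available: already \eqref{equation:ab} has infinitely many independent solutions at infinity \cite{Zh}. Some examples can be handled by the classical bounds on coefficients of differentially algebraic series \cite{Mah,SiS}, for instance the deformed exponential with $q$ algebraic and $|q|\ne1$. No general counterpart of \cite{ADH,ADHW} seems to have been published for equations containing derivatives.

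We replace Galois theory by an arithmetic argument. As it concerns only formal series, it applies equally to $|q|<1$, to $|q|=1$ and to the divergent solutions that occur for $|q|>1$. It also gives a new proof of the $q$-difference case of \cite{ADH}, and extends that case to several dilations; see \S\ref{subsection:ADH}.

\subsection*{Organization of the paper}
The results are stated in Section \ref{section:statement}. Theorem \ref{theorem:LW} is the independence theorem, and Theorem \ref{theorem:Y} is its explicit form for \eqref{equation:Y}. They depend on the dichotomy of Theorem \ref{theorem:dichotomy} and the height gap of Theorem \ref{theorem:gap}. The proofs have three steps.
\begin{enumerate}
\item Series whose first $n$ coefficients have height at most $n^{1+o(1)}$ form a field, and solving algebraic differential equations does not lead out of it (Section \ref{section:heights}).
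\item The coefficients of a solution obey a recurrence involving the sequences $q_j^n$ (Section \ref{section:recurrences}). At suitable absolute values, a part of this recurrence dominates the rest. This makes a certain determinant very small, and the product formula then forces the height to be large (Section \ref{section:gap}).
\item An algebraic relation gives a linear relation among differentials, with operators over $\CC((x))$ as coefficients. Such a relation can be brought down to $\CC(x)$ (Section \ref{section:descent}), where it contradicts the dichotomy (Section \ref{section:proof}).
\end{enumerate}

\subsection*{Notations}
\begin{itemize}
\item We put $K=\CC(x)$, $E=\CC((x))$, $\partial=d/dx$, $\delta=x\partial$ and $\cW=\CC[x,\partial]$. For $c\in\CC^*$, we write $\sigma_cy(x)=y(cx)$.
\item A series $y\in E$ is \emph{D-finite} if $Ly=0$ for some non-zero $L\in\cW$. An \emph{exponential polynomial} is a finite sum $\sum p_i(x)e^{\lambda_ix}$ with $p_i\in\CC[x]$.
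\item Several series are \emph{differentially independent} over a field if they and all their derivatives are algebraically independent over it. A single series with this property is \emph{differentially transcendental}; otherwise it is \emph{differentially algebraic}.
\item Let $q,q'\in\CC^*$ not be roots of unity. They are \emph{dependent} if $q^k=q'^{\,l}$ for some non-zero integers $k$, $l$, and \emph{independent} otherwise.
\end{itemize}

\section{Definitions and statement of results}\label{section:statement}

\subsection{Tame series}
Let $y=\sum a_nx^n\in E$. If the $a_n$ lie in a number field, let $h_n(y)$ be the absolute logarithmic Weil height of the projective point with coordinates $1$ and $a_k$, $k\le n$. In \S\ref{subsection:product} we define $h_n(y)$ whenever the $a_n$ lie in a finitely generated field $\Bbbk\subset\CC$ with a chosen transcendence basis $T$.

We call $y$ \emph{tame} if its coefficients lie in a finitely generated field $\Bbbk_0$ such that
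$$
h_n(y)=O(n^{1+\epsilon})
$$
for every $\epsilon>0$ and every pair $(\Bbbk,T)$ with $\Bbbk\supset\Bbbk_0$. Let $\cT$ be the set of tame series. It contains, for example, all $E$-functions, all $G$-functions, and all series with integer coefficients $a_n=O(n!^C)$.

\begin{proposition}\label{proposition:tame}
The set $\cT$ is a subfield of $E$ that contains $K$ and is stable under $\partial$ and all $\sigma_c$. Every element of $E$ that is differentially algebraic over $\cT$ belongs to $\cT$.
\end{proposition}

In particular, $\cT$ contains every series that is differentially algebraic over $\CC(x)$. Independence over $\cT$ is therefore stronger than independence over $\CC(x)$.

\subsection{Equations with constant coefficients}
Let $q\in\CC^*$ not be a root of unity. We denote by $\cP_q$ the set of $y\in\CC[[x]]$ that satisfy some equation
\begin{equation}\label{equation:constant}
\sum_{j=0}^m\sum_{k=0}^{l}c_{jk}\,y^{(k)}(q^jx)=0,\qquad c_{jk}\in\CC\ \text{ not all zero}.
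\end{equation}

\begin{theorem}\label{theorem:LW}
Let $y_i\in\cP_{q_i}$ for $1\le i\le k$. The following are equivalent.
\begin{enumerate}
\item The series $y_1,\dots,y_k$ are algebraically dependent over $\cT$.
\item There are $p_1,\dots,p_k\in\CC[x]$, not all zero, such that $p_1y_1+\dots+p_ky_k$ is an exponential polynomial.
\end{enumerate}
In that case the $p_i$ can be chosen so that the $q_i$ with $p_i\ne0$ are pairwise dependent.
\end{theorem}

The set $\cP_q$ is stable under $\partial$, so the theorem applies to derivatives too. Thus \emph{if $y_1,\dots,y_k$ are linearly independent over $\cW$, they are differentially independent over $\cT$}.

For \eqref{equation:Y} the condition can be made explicit. We call the triples $(a,b,q)$ and $(q^ma,q^lb,q)$ \emph{equivalent} for all $m,l\in\ZZ$.

\begin{theorem}\label{theorem:Y}
For $1\le i\le k$, let $a_i\in\CC^*$, $b_i\in\CC$ and $q_i>0$ with $q_i\ne1$. Assume that none of the series $Y(a_i,b_i;q_i,x)$ is a polynomial. Then they are differentially independent over $\cT$ if, and only if, no two of the triples $(a_i,b_i,q_i)$ are equivalent.
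\end{theorem}

For example, let $0<q<1$ and let $f$ be the deformed exponential. The functions $f(c_1x),\dots,f(c_kx)$, $c_i\in\CC^*$, are differentially independent exactly when the $c_i$ are distinct modulo $q^\ZZ$. Likewise, non-polynomial members of the family $F(\mu;q,x)=Y(q^\mu,-1;q,x)$ of \cite{Zh} are differentially independent exactly when the numbers $q^\mu$ are distinct modulo $q^\ZZ$.

\subsection{Equations with polynomial coefficients and several dilations}
Consider now
\begin{equation}\label{equation:general}
L_1\sigma_{q_1}y+\dots+L_p\sigma_{q_p}y=0,\qquad L_j\in\cW\setminus\{0\},\quad q_j\in\CC^*.
\end{equation}
We always assume that $q_i/q_j$ is not a root of unity for $i\ne j$. No condition is placed on the moduli of the $q_j$.

\begin{theorem}\label{theorem:dichotomy}
A solution $y\in E$ of \eqref{equation:general} is either D-finite or differentially transcendental over $\cT$.
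\end{theorem}

The coefficients of such a solution, together with the data of \eqref{equation:general}, lie in a finitely generated field (Lemma \ref{lemma:recurrence}). Let $\Bbbk$ be any such field, with any transcendence basis.

\begin{theorem}\label{theorem:gap}
If a solution $y\in E$ of \eqref{equation:general} is not D-finite, there exists $c>0$ such that $h_n(y)\ge n^{1+c}$ for all large $n$.
\end{theorem}

This is a relative of the Hadamard quotient theorem of Pourchet and van der Poorten \cite{Po}, which concerns equations $u_na_n=v_n$ with $u$, $v$ linear recurrence sequences. See also \cite{CZ,Di}.

\begin{remark}\rm
The hypotheses cannot simply be dropped. Every even series satisfies $y(x)=y(-x)$, so roots of unity must be excluded. The theta function $\sum_{n\in\ZZ}q^{n(n-1)/2}x^n$ satisfies $xy(qx)=y(x)$ and is differentially algebraic without being D-finite, so one needs $y\in E$; compare \cite{LS}. The product $\prod_{n\ge0}(1-q^nx)$ and its square show that Theorem \ref{theorem:LW} fails for polynomial coefficients.

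We do not know whether Theorem \ref{theorem:LW} remains true when one equation with constant coefficients contains two independent dilations, nor whether $n^{1+c}$ can be replaced by $cn^2$ in Theorem \ref{theorem:gap}.
\end{remark}

\section{Recurrences whose coefficients are power sums}\label{section:recurrences}

\subsection{From \eqref{equation:general} to a recurrence}
Two sequences define the same \emph{germ} if they agree for large $n$. Let $S$ be the shift, $(Sa)_n=a_{n+1}$. If $\cF$ is an $S$-stable field of germs, we call $a$ \emph{$\cF$-finite} when the germs $S^ja$, $j\ge0$, span a space of finite dimension over $\cF$. Sums and products of $\cF$-finite sequences are $\cF$-finite. Recall that $\sum a_nx^n$ is D-finite if and only if $a$ is $\CC(n)$-finite. For any $e\ge1$, this holds if and only if it holds for all the sections $n\mapsto a_{en+i}$, $0\le i<e$.

Let $\Bbbk$ be a subfield of $\CC$ and $\Gamma$ a finitely generated subgroup of $\Bbbk^*$. We denote by $\cA_\Gamma$ the ring of \emph{power sums}, that is, of finite sums $\sum_{\gamma\in\Gamma}p_\gamma(n)\gamma^n$ with $p_\gamma\in\Bbbk[n]$. The Skolem--Mahler--Lech theorem \cite{Le} states that a non-zero power sum has finitely many zeros in $\NN$, provided that no quotient of two distinct $\gamma$ occurring in it is a root of unity.

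Suppose that $\Gamma$ is torsion-free, with basis $g_1,\dots,g_r$. Then the sequences $n,g_1^n,\dots,g_r^n$ are algebraically independent, and the fraction field
$$
\cF_\Gamma=\Bbbk(n,g_1^n,\dots,g_r^n)
$$
of $\cA_\Gamma$ is a field of germs.

\begin{lemma}\label{lemma:recurrence}
Let $y=\sum a_nx^n$ satisfy \eqref{equation:general}. The $a_n$, the $q_j$ and the coefficients of the $L_j$ lie in a finitely generated field. Let $\Bbbk\subset\CC$ be any field containing them. Let $e$ be the order of the torsion subgroup of $\langle q_1,\dots,q_p\rangle$, and put $\Gamma=\langle q_1^e,\dots,q_p^e\rangle$. Then $\Gamma$ is torsion-free and each section $n\mapsto a_{en+i}$ is $\cF_\Gamma$-finite.
\end{lemma}

\begin{proof}
Write each $L_j$ as a finite sum of terms $x^kP_{jk}(\delta)$, $k\in\ZZ$, and compare coefficients. This gives
$$
A_0(n)a_n+\dots+A_m(n)a_{n+m}=0,\qquad A_k\in\sum_j\Bbbk[n]\,q_j^n,\quad A_m\ne0 .
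$$
By the Skolem--Mahler--Lech theorem, $A_m(n)\ne0$ for large $n$, which proves the first assertion. By iteration, each $a_{n+j}$ is for large $n$ a combination of $a_n,\dots,a_{n+m-1}$. The coefficients are quotients of power sums whose denominators have finitely many zeros. When $n$ is replaced by $en+i$, they become elements of $\cF_\Gamma$. So the shifts of a section span a space of dimension at most $m$.
\end{proof}

\begin{lemma}\label{lemma:Pq}
A series $y=\sum\beta_nx^n/n!$ belongs to $\cP_q$ if and only if $\beta$ is $\CC(q^n)$-finite. The set $\cP_q$ is a $\cW$-module stable under all $\sigma_c$. If $q$ and $q'$ are dependent, then $\cP_q=\cP_{q'}$.
\end{lemma}

\begin{proof}
The operators $\partial$ and $\sigma_q$ act on $\beta$ as $S$ and as multiplication by $q^n$. A recurrence valid for large $n$ becomes valid for all $n\ge0$ after applying a power of $S$. This proves the first assertion. The second follows because $xy$ and $\sigma_cy$ correspond to $n\beta_{n-1}$ and $c^n\beta_n$. For the third, $\CC(q^n)$ is a finite extension of $\CC(q^{kn})$ for every integer $k\ne0$.
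\end{proof}

\subsection{Separation of variables}
The next lemma is an elementary statement of the kind found in \cite{Ra,BB,ScS}.

\begin{lemma}\label{lemma:separation}
Let $\cF_0(X,X')$ be a field of germs, where $X$ and $X'$ are disjoint finite sets whose union is algebraically independent over $\cF_0$. Suppose that $\cF_0$, $\cF_0(X)$ and $\cF_0(X')$ are $S$-stable. If $a$ is both $\cF_0(X)$-finite and $\cF_0(X')$-finite, then it is $\cF_0$-finite.
\end{lemma}

\begin{proof}
Choose a basis of the span of the $S^ja$ over $\cF=\cF_0(X,X')$. Let $Z\subset\cF$ be the set of all coordinates of all $S^ja$. It spans a space of finite dimension over $\cF_0(X)$, and also over $\cF_0(X')$. Clear the denominators of two finite spanning sets. This gives a non-zero $u\in\cF_0[X,X']$ such that $uZ$ lies in $\cF_0(X)[X']$ with bounded degree in $X'$, and in $\cF_0(X')[X]$ with bounded degree in $X$. By unique factorization, these two rings intersect in $\cF_0[X,X']$. Hence $Z$ spans a space of finite dimension over $\cF_0$.
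\end{proof}

\begin{proposition}\label{proposition:two}
Let $y\in\cP_q$.
\begin{enumerate}
\item If $y$ is D-finite, it is an exponential polynomial.
\item Let $q'$ be independent of $q$. If $y$ satisfies an equation \eqref{equation:general} in which all $q_j$ are powers of $q'$, then $y$ is D-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y=\sum a_nx^n$. For (1), apply Lemma \ref{lemma:separation} to $n!\,a_n$ with $\cF_0=\CC$, $X=\{n\}$ and $X'=\{q^n\}$. For (2), use Lemmas \ref{lemma:recurrence} and \ref{lemma:Pq}, and apply Lemma \ref{lemma:separation} to $a_n$ with $\cF_0=\CC(n)$, $X=\{q^n\}$ and $X'=\{q'^{\,n}\}$.
\end{proof}

\subsection{A zero lemma}\label{subsection:zero}
Let $\Gamma$ be torsion-free with basis $g_1,\dots,g_r$. The ring of operators $\cA_\Gamma[S]$ has no zero divisors. It has the $\Bbbk$-basis of \emph{monomials}
$$
\gamma^nn^iS^j,\qquad \gamma=g_1^{m_1}\cdots g_r^{m_r},\quad i,j\ge0 .
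$$
The \emph{degree} of an operator is the largest of the numbers $i$, $j$, $|m_k|$ in its monomials. The following lemma plays the part of Shidlovskii's lemma in the theory of $E$-functions.

\begin{lemma}\label{lemma:zero}
Let $a$ be $\cF_\Gamma$-finite. There exist $C$ and $n_*$ with the following property. If $D\ge1$, if $B\in\cA_\Gamma[S]$ has degree at most $D$, and if $Ba$ vanishes at $CD^{r+1}$ consecutive integers $n\ge n_*$, then $Ba$ vanishes for all large $n$.
\end{lemma}

\begin{proof}
Choose $L=\sum_{k=0}^mA_kS^k\in\cA_\Gamma[S]$ with $m\ge1$, and $n_*$, such that $(La)_n=0$ and $A_m(n)\ne0$ for $n\ge n_*$. Let $\cO\subset\cF_\Gamma$ be obtained from $\cA_\Gamma$ by inverting all $A_m(n+j)$, $j\ge0$. Its elements can be evaluated at every $n\ge n_*$.

Division in $\cO[S]$ gives $S^kB=Q_kL+R_k$, where $R_k$ has order less than $m$. We regard $R_k$ as a vector in $\cO^m$. Then
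$$
(Ba)_{n+k}=(R_ka)_n\qquad(n\ge n_*,\ k\ge0).
$$
Let $s\le m$ be the least integer such that $R_0,\dots,R_s$ are dependent over $\cF_\Gamma$. If $s=0$, then $R_0=0$ and we are done. Otherwise, the span of $R_0,\dots,R_{s-1}$ in $\cF_\Gamma[S]/\cF_\Gamma[S]L$ is $S$-stable, so it contains every $R_k$. Let $\Delta$ be a non-zero minor of order $s$ of these $s$ vectors. By Cramer's rule,
\begin{equation}\label{equation:Cramer}
\Delta R_k\in\cO R_0+\dots+\cO R_{s-1}\qquad(k\ge0).
\end{equation}

For $k<m$, the division of $S^kB$ takes at most $D$ steps. Hence the entries of $R_k$, multiplied by $\prod_{j<D}A_m(n+j)$, are power sums of degree $O(D)$. So $\Delta$ is a unit of $\cO$ times a non-zero power sum of degree $O(D)$. The latter satisfies a recurrence with constant coefficients of order $O(D^{r+1})$, and cannot vanish at that many consecutive integers.

If $C$ is large enough, there is therefore $n\ge n_*$ with $\Delta(n)\ne0$ and $(Ba)_n=\dots=(Ba)_{n+s-1}=0$. By \eqref{equation:Cramer}, $(Ba)_{n+k}=0$ for all $k\ge0$.
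\end{proof}

\section{Heights and algebraic differential equations}\label{section:heights}

\subsection{A product formula for finitely generated fields}\label{subsection:product}
We use an explicit form of the heights of Moriwaki \cite{Mo,CM}. Let $\Bbbk$ be a finitely generated field with transcendence basis $T=(T_1,\dots,T_d)$ over $\QQ$, and let $\nu=[\Bbbk:\QQ(T)]$. For $P\in\QQ(T)^*$, let $\log\mathrm M(P)$ be the mean of $\log|P|$ on the torus $|z_1|=\dots=|z_d|=2$. By Jensen's formula, a polynomial with lexicographically leading term $cT^\alpha$ has $\mathrm M(P)\ge|c|\,2^{|\alpha|}$. Thus $\mathrm M(\pi)\ge2$ for every irreducible element $\pi$ of $\ZZ[T]$, prime numbers included.

Let $\cV$ be the following family of absolute values on $\Bbbk$, with a measure $dv$.
\begin{itemize}
\item For each irreducible $\pi\in\ZZ[T]$ up to sign, take all extensions $v$ of $|P|_\pi=\mathrm M(\pi)^{-\operatorname{ord}_\pi P}$. Give $v$ the mass $[\Bbbk_v:\QQ(T)_\pi]/\nu$, and put $\epsilon_v=0$.
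\item For almost every $z$ in the torus there are $\nu$ embeddings $\Bbbk\to\CC$ sending $T$ to $z$, and each defines an absolute value $v$. Average over these embeddings, then over $z$, and put $\epsilon_v=1$. This part has mass $1$.
\end{itemize}

\begin{lemma}\label{lemma:product}
Let $g\in\Bbbk^*$. The function $\log|g|_v$ is integrable, it vanishes outside a set of finite measure, and
\begin{equation}\label{equation:product}
\int_\cV\log|g|_v\,dv=0 .
\end{equation}
It vanishes almost everywhere only if $g$ is a root of unity.
\end{lemma}

\begin{proof}
The first two assertions hold on $\QQ(T)^*$. They follow for $g$ by bounding $g$ and $1/g$ in terms of the coefficients of their minimal polynomials. If $P\in\QQ(T)$ is the norm of $g$, then $\nu$ times the integral equals
$$
\log\mathrm M(P)-\sum_\pi\operatorname{ord}_\pi(P)\log\mathrm M(\pi)=0 .
$$
Suppose that $|g|_v=1$ almost everywhere. For each $k\ge1$, the coefficients of the characteristic polynomial of $g^k$ over $\QQ(T)$ are integral at every $\pi$, so they lie in $\ZZ[T]$. They are bounded by $2^\nu$ on the torus. By Cauchy's inequalities, only finitely many elements of $\ZZ[T]$ satisfy this bound. Hence $g$ has finitely many distinct powers.
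\end{proof}

For $g\in\Bbbk$ and $y=\sum a_nx^n\in\Bbbk((x))$, we put
$$
h(g)=\int_\cV\log^+|g|_v\,dv,\qquad
h_n(y)=h_n(a)=\int_\cV\max_{k\le n}\log^+|a_k|_v\,dv .
$$
By \eqref{equation:product}, $h(1/g)=h(g)$. On algebraic numbers these are the usual Weil heights.

\subsection{Proof of Proposition \ref{proposition:tame}}
We adapt the classical estimates of Maillet, Mahler and Popken; see \cite{Mah,Mal,SiS}. For $y=\sum_{k\ge0}a_kx^k$, put
$$
\lambda_n(y,v)=\max_{0\le k\le n}\frac{\log^+|a_k|_v}{k+1},\qquad
\tau_n(y)=\int_\cV\lambda_n(y,v)\,dv .
$$
Then $h_n\le(n+1)\tau_n$ and $\tau_n\le\sum_{1\le 2^j\le n+1}2^{-j}h_{2^{j+1}}$. So the growth condition defining $\cT$ is equivalent to $\tau_n=O(n^\epsilon)$ for all $\epsilon>0$. Since
$$
\lambda_n(yz,v)\le\lambda_n(y,v)+\lambda_n(z,v)+\epsilon_v,
$$
a product of tame power series is tame. Stability under sums, $\partial$, $\sigma_c$ and multiplication by $x^{\pm1}$ is immediate. Thus $\cT$ is a differential ring containing $\CC[x,1/x]$.

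Now let $y\in E$ satisfy $F(y,\delta y,\dots,\delta^ry)=0$, where $F$ is a non-zero polynomial over the ring $\cT$. We show that $y\in\cT$. Applied to $gy-1=0$, this also shows that $\cT$ is a field, and completes the proof.

We may assume that $y$ and the coefficients of $F$ lie in $\CC[[x]]$, and that $F$ has minimal total degree. The partial derivatives $F_0,\dots,F_r$ of $F$ then do not all vanish at $(y,\dots,\delta^ry)$. Let $l$ be the least order in $x$ of their values, let $c_i$ be the coefficient of $x^l$ in the value of $F_i$, and put $P(X)=\sum c_iX^i\ne0$.

Choose $k>l$ such that $P(n)\ne0$ for all integers $n>k$. Write $y=p+x^ku$, where $p$ is a polynomial of degree at most $k$ and $u=\sum_{n\ge1}u_nx^n$. Apply Taylor's formula at $p$. The term linear in $u$ is $x^{k+l}P(\delta+k)u$, up to terms whose coefficients are divisible by $x^{k+l+1}$. The nonlinear terms have coefficients divisible by $x^{2k}$. The term free of $u$ must therefore be divisible by $x^{k+l+1}$. We obtain
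\begin{equation}\label{equation:normal}
P(\delta+k)u=x\,G(u,\delta u,\dots,\delta^ru),
\end{equation}
where $G$ is a polynomial with coefficients in $\cT\cap\CC[[x]]$.

Let $\Bbbk$ contain the coefficients of $P$ and $p$, and the fields $\Bbbk_0$ attached to the coefficients of $G$. By \eqref{equation:normal}, all $u_n$ lie in $\Bbbk$. Fix $n$ and $v$. For $m\le n$, \eqref{equation:normal} expresses $P(m+k)u_m$ as a combination of products
$$
g_i\,u_{m_1}\cdots u_{m_s},\qquad (i+1)+m_1+\dots+m_s=m,
$$
where $g=\sum g_ix^i$ is a coefficient of $G$. The multipliers are positive integers with sum at most $(n+1)^C$, where $C$ depends only on $G$. Put
$$
\Lambda=\sum_g\lambda_n(g,v)+C\epsilon_v\log(n+1),\qquad b_j=\log^+|1/P(j+k)|_v .
$$
The sum $\lfloor m_1/j\rfloor+\dots+\lfloor m_s/j\rfloor$ is at most $\lfloor m/j\rfloor$, and is zero for $j=m$. Induction on $m$ thus gives
$$
\log|u_m|_v\le m\Lambda+\sum_{j=1}^m\lfloor m/j\rfloor\,b_j\qquad(m\le n).
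$$
We integrate, using $\int b_j\,dv=h(P(j+k))=O(\log(j+1))$, and find
$$
h_n(u)\le n\sum_g\tau_n(g)+O(n\log^2n).
$$
Hence $u$ and $y$ are tame.\hfill$\Box$

\section{A determinant and the height gap}\label{section:gap}

In this section $\Bbbk$, $T$ and $\cV$ are as in \S\ref{subsection:product}, and $\Gamma\subset\Bbbk^*$ is finitely generated and torsion-free.

\begin{proposition}\label{proposition:gap}
Let $a=(a_n)_{n\ge0}$ be a sequence in $\Bbbk$ that is $\cF_\Gamma$-finite but not $\Bbbk(n)$-finite. There exists $c>0$ such that $h_n(a)\ge n^{1+c}$ for all large $n$.
\end{proposition}

The main difficulty is that several of the $\gamma$ in a recurrence may have the largest absolute value. Following an idea of Corvaja and Zannier \cite{CZ}, we allow all monomials of bounded degree in these dominant $\gamma$. In place of the Subspace Theorem used in \cite{CZ}, we take a determinant on nearby values of $n$. This lets the number of monomials grow like a power of $n$.

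\subsection{The dominant part of the recurrence}
We replace $\Gamma$ by a subgroup of least rank for which $a$ is still $\cF_\Gamma$-finite. Let
$$
L=\sum_{\gamma\in\Sigma}\gamma^nL_\gamma,\qquad \Sigma\subset\Gamma,\quad 0\ne L_\gamma\in\Bbbk[n][S],
$$
be a non-zero operator with $(La)_n=0$ for $n\ge n_*$. We take $n_*\ge3$ large enough for Lemma \ref{lemma:zero}.

Since $a$ is not $\Bbbk(n)$-finite, $\Sigma$ has at least two elements. By Lemma \ref{lemma:product}, the numbers $|\gamma|_v$, $\gamma\in\Sigma$, fail to be all equal on a set of positive finite measure. Divide this set according to the subset $\Sigma_0\subset\Sigma$ on which the maximum is attained, and keep a part of positive measure. Multiplying $L$ on the left by some $\gamma^{-n}$, we may assume that $1\in\Sigma_0$. Write $\Sigma\setminus\Sigma_0=\{\eta_1,\dots,\eta_s\}$, with $s\ge1$, and let $\Gamma_0$ be the group generated by $\Sigma_0$. After shrinking the chosen part, we have $\rho\in(0,1)$ and a set $\cV'$ of positive finite measure such that
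\begin{equation}\label{equation:dominant}
|\gamma|_v=1\quad(\gamma\in\Gamma_0),\qquad|\eta_l|_v\le\rho\quad(1\le l\le s),\qquad\text{for all }v\in\cV' .
\end{equation}
We rewrite $L$ as
$$
L=L_0+\sum_{l=1}^s\eta_l^nL_l,\qquad L_0,\dots,L_s\in\cA_{\Gamma_0}[S],\quad L_0\ne0 .
$$
No positive power of $\eta_1$ lies in $\Gamma_0$, so $\Gamma_0$ has smaller rank than $\Gamma$. By minimality,
\begin{equation}\label{equation:minimal}
\text{no non-zero element of $\cA_{\Gamma_0}[S]$ annihilates the germ of $a$.}
\end{equation}

\subsection{Auxiliary operators}
Fix a basis $g_1,\dots,g_{r_0}$ of $\Gamma_0$, where $r_0\ge0$. Let $\cB_D\subset\cA_{\Gamma_0}[S]$ be the space of operators of degree at most $D$ with respect to this basis. Its dimension is
$$
w_D=(D+1)^2(2D+1)^{r_0}.
$$
Fix $d_0\ge1$ such that all $L_l$ lie in $\cB_{d_0}$. From now on, implied constants depend only on the objects fixed so far.

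Put $\theta(v)=\epsilon_v+\max_z\log^+|z|_v$, where $z$ runs through the $g_k^{\pm1}$, the $\eta_l$ and the coefficients of the $L_l$. This function is integrable. We say that $z\in\Bbbk$ has \emph{size} at most $X\ge0$ if $\log|z|_v\le X\theta(v)$ for all $v$. Bounds for sizes add under multiplication. A sum of $k$ terms of size at most $X$ has size at most $X+\log k$. Hence a determinant of order $k$ with such entries has size at most $k(X+\log k)$.

For $\alpha\in\NN^s$, we write $|\alpha|=\sum\alpha_l$ and $\eta^\alpha=\prod\eta_l^{\alpha_l}$.

\begin{lemma}\label{lemma:auxiliary}
There is an integer $C_1\ge d_0$ with the following property. Let $N\ge2$ and $D=C_1N^s$. Then $\cB_D$ contains at least $w_D/2$ linearly independent operators $B$, each satisfying an identity
\begin{equation}\label{equation:small}
(Ba)_n=-\sum_{|\alpha|=N}(\eta^\alpha)^n(V_\alpha a)_n\qquad(n\ge n_*)
\end{equation}
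with $V_\alpha\in\cB_D$. The coefficients of $B$ and of the $V_\alpha$ have size $D^{O(1)}$.
\end{lemma}

\begin{proof}
Take unknowns $U_\alpha\in\cB_{D-d_0}$ for $\alpha\in\NN^s$ with $|\alpha|<N$, and put $U_\alpha=0$ for all other $\alpha\in\ZZ^s$. Let $U^{(l)}$ be obtained from $U$ by replacing $S$ with $\eta_lS$, so that $U\eta_l^n=\eta_l^nU^{(l)}$. If $e_l$ is the $l$-th unit vector, then
$$
\Bigl(\sum_\alpha(\eta^\alpha)^nU_\alpha\Bigr)L=\sum_{|\alpha|\le N}(\eta^\alpha)^nV_\alpha,\qquad
V_\alpha=U_\alpha L_0+\sum_{l=1}^sU^{(l)}_{\alpha-e_l}L_l\in\cB_D .
$$
We impose the linear conditions $V_\alpha=0$ for $0<|\alpha|<N$. Then $B=V_0$ satisfies \eqref{equation:small}.

Let $J\le N^s$ be the number of $\alpha\in\NN^s$ with $|\alpha|<N$. The space of solutions has dimension at least
$$
Jw_{D-d_0}-(J-1)w_D=w_D-J(w_D-w_{D-d_0}).
$$
Since $w_D-w_{D-d_0}=O(w_D/D)$, this is at least $w_D/2$ when $C_1$ is large.

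The map $(U_\alpha)\mapsto V_0$ is injective on this space. Indeed, if $V_0=0$, induction on $|\alpha|$ gives $U_\alpha L_0=0$, and so $U_\alpha=0$.

Finally, the system has $D^{O(1)}$ equations and unknowns, and its coefficients have size $O(D)$. By Cramer's rule it has a basis of solutions whose coordinates are zero or, up to sign, minors of its matrix. This gives the bound on sizes.
\end{proof}

\subsection{Proof of Proposition \ref{proposition:gap}}
Let $N$ and $D$ be as in Lemma \ref{lemma:auxiliary}, and put $w=w_D$. With respect to a basis of $\Gamma$, the elements of $\cB_D$ have degree $O(D)$. By Lemma \ref{lemma:zero} and \eqref{equation:minimal}, there is $\ell=D^{O(1)}$ such that the linear map
$$
B\longmapsto\bigl((Ba)_n\bigr)_{M\le n\le M+\ell}
$$
is injective on $\cB_D$ for every $M\ge n_*$. Take $M\ge\max(n_*,\ell+D)$. We can choose $n_1,\dots,n_w$ in $[M,M+\ell]$ such that
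$$
\Delta=\det\bigl(\gamma^{n_k}\,n_k^i\,a_{n_k+j}\bigr)\ne0 .
$$
Here the rows are indexed by $k$, and the columns by the monomials $\gamma^nn^iS^j$ of $\cB_D$. Put $H(v)=\max_{n\le2M}\log^+|a_n|_v$.

We first bound $\Delta$ at every $v$. Remove the factor $\gamma^M$ from each column. The product of these factors is $1$, because the set of monomials is symmetric under $\gamma\mapsto\gamma^{-1}$. The numbers $\gamma^{n_k-M}n_k^i$ have size $D^{O(1)}\log M$. Therefore
\begin{equation}\label{equation:everywhere}
\log|\Delta|_v\le wH(v)+D^{O(1)}\theta(v)\log M\qquad(v\in\cV).
\end{equation}

Now let $v\in\cV'$. Complete the operators of Lemma \ref{lemma:auxiliary} to a basis of $\cB_D$ by means of monomials. The change of basis has a determinant $\beta\ne0$ of size $D^{O(1)}$, and the determinant of values in the new basis is $\beta\Delta$. By \eqref{equation:dominant}, each of its entries $z$ satisfies
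$$
\log|z|_v\le H(v)+D^{O(1)}\theta(v)\log M .
$$
By \eqref{equation:small}, in at least $w/2$ columns the negative term $NM\log\rho$ can be added on the right. Hence, for $v\in\cV'$,
\begin{equation}\label{equation:gain}
\log|\Delta|_v\le\frac w2NM\log\rho+wH(v)+D^{O(1)}\theta(v)\log M+\log^+|1/\beta|_v .
\end{equation}

Integrate \eqref{equation:gain} over $\cV'$ and \eqref{equation:everywhere} over its complement. We have $h(1/\beta)=h(\beta)=D^{O(1)}$ and $\int H\,dv=h_{2M}(a)$. The product formula \eqref{equation:product} thus gives constants $c_1>0$ and $C_2\ge1$ such that
$$
h_{2M}(a)\ge c_1NM-N^{C_2}\log M
$$
whenever $N\ge2$ and $M\ge\max(n_*,N^{C_2})$. For large $M$, take $N=\lfloor M^{1/(2C_2)}\rfloor$. Since $h_n(a)$ is nondecreasing, the proposition follows with any positive $c<1/(2C_2)$.\hfill$\Box$

\subsection{End of the proof of Theorems \ref{theorem:dichotomy} and \ref{theorem:gap}}
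Let $y$ be a solution of \eqref{equation:general} that is not D-finite. One of the sections $n\mapsto a_{en+i}$ of Lemma \ref{lemma:recurrence} is not $\Bbbk(n)$-finite. By Proposition \ref{proposition:gap}, $h_{en+i}(y)\ge n^{1+c}$ for large $n$. This proves Theorem \ref{theorem:gap}, with a smaller $c$.

Since this applies to every sufficiently large finitely generated field $\Bbbk$, the series $y$ is not tame. By Proposition \ref{proposition:tame}, it is differentially transcendental over $\cT$. This proves Theorem \ref{theorem:dichotomy}.\hfill$\Box$

\section{Descent by means of pseudo-differential operators}\label{section:descent}

\subsection{Skew fields of operators}
Let $\cD_K\subset\cD$ be the skew fields of fractions of the Ore domains $K[\partial]\subset E[\partial]$. The first is also the skew field of fractions of $\cW$. For $e\ge1$, they embed in the skew fields of formal pseudo-differential operators
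$$
\widehat K=K((\partial^{-1/e}))\subset\widehat E=E((\partial^{-1/e})),\qquad
\partial^\alpha f=\sum_{k\ge0}\binom\alpha kf^{(k)}\partial^{\alpha-k}.
$$
Let $f_1,\dots,f_s\in E$ be linearly independent over $K$, and let $u_1,\dots,u_s\in\widehat K$. Looking at the highest power of $\partial$ that occurs in the $u_\beta$, we see that
\begin{equation}\label{equation:disjoint}
\sum_\beta f_\beta u_\beta=0\quad\text{or}\quad\sum_\beta u_\beta f_\beta=0
\qquad\Longrightarrow\qquad u_1=\dots=u_s=0 .
\end{equation}

The dilation $\sigma_c$ acts on all these rings by $x\mapsto cx$, $\partial\mapsto c^{-1}\partial$, once a root $c^{1/e}$ is chosen. All vector spaces below are left vector spaces. We put
$$
\cM_q=\cD_K\otimes_\cW\cP_q,\qquad\cX_q=\cD\otimes_{\cD_K}\cM_q .
$$
By Lemma \ref{lemma:Pq}, every $\sigma_c$ acts semilinearly on these spaces. Let $[y]\in\cM_q\subset\cX_q$ be the class of $y\in\cP_q$. Since $\cM_q$ is a localization of $\cP_q$, we have $[y]=0$ if and only if $y$ is D-finite.

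\subsection{Key lemma}
We fix $q$, not a root of unity, and write $\sigma=\sigma_q$. Let $\cL=\CC[x,1/x]((\partial^{-1/e}))$. It is a $\sigma$-stable subring of $\widehat K$.

\begin{lemma}\label{lemma:firstorder}
Let $A$ and $A'$ be non-zero elements of $\CC((\partial^{-1/e}))$. If $P\in\widehat E$ and $\sigma(P)A'-AP\in\cL$, then $P\in\cL$.
\end{lemma}

\begin{proof}
Suppose not. After removing finitely many terms from $P$, we may assume that its leading term is $p(x)\partial^k$ with $p\notin\CC[x,1/x]$. Let $c\partial^s$ and $c'\partial^{s'}$ be the leading terms of $A$ and $A'$. The coefficient of $\partial^{k+\max(s,s')}$ in $\sigma(P)A'-AP$ is one of
$$
c'q^{-k}p(qx),\qquad-cp(x),\qquad c'q^{-k}p(qx)-cp(x).
$$
None of these is a Laurent polynomial, because $c'q^{-k}q^n=c$ for at most one integer $n$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:key}
Every non-zero $\cD$-subspace $N\subset\cX_q$ with $\sigma N\subset N$ contains an element $[y]\ne0$ with $y\in\cP_q$.
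\end{lemma}

\begin{proof}
A non-zero element of $N$ involves finitely many series of $\cP_q$. Let $V$ be the $\CC(\partial)$-span of their images under all powers of $\sigma$, taken in $\CC(\partial)\otimes_{\CC[\partial]}\cP_q$. By \eqref{equation:constant}, $V$ has finite dimension $m$. A basis of $V$ identifies $\cD\otimes_{\CC(\partial)}V$ with $\cD^m$. The natural map $\pi:\cD^m\to\cX_q$ commutes with $\sigma$. So $N'=\pi^{-1}(N)$ is $\sigma$-stable, and $\pi(N')\ne0$.

It suffices to show that $N'$ is spanned by vectors of $\cD_K^m$. Indeed, one of them then has a non-zero image under $\pi$. Multiplying it on the left by a common denominator, we may assume that it lies in $\cW^m$, and its image has the form $[y]$.

\emph{Step 1: a triangular basis.} The automorphism $\sigma$ multiplies $z=\partial^{-1}$ by $q$, so $V$ is a $q$-difference module over $\CC(z)$. We use the classical formal factorization of $q$-difference operators into first order factors over $\CC((z^{1/e}))$, for a suitable $e$; see for instance \cite{MZ}. It only requires that $q$ is not a root of unity. Indeed, choose a slope and a root $c$ of its characteristic polynomial such that no $cq^{k/e}$, $k\ge1$, is also a root. A right factor of order one is then determined term by term.

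Hence $\CC((\partial^{-1/e}))\otimes V$ has a basis $\varepsilon_1,\dots,\varepsilon_m$ with
$$
\sigma\varepsilon_j=\sum_{l\le j}A_{jl}\varepsilon_l,\qquad A_{jl}\in\CC((\partial^{-1/e})),\quad A_{jj}\ne0 .
$$

\emph{Step 2: descent to $\widehat K$.} The subspace $\widehat EN'$ of $\widehat E^m$ is $\sigma$-stable. It has a reduced echelon basis, indexed by a subset $I$ of $\{1,\dots,m\}$:
$$
v_i=\sum_{l\le i}P_{il}\varepsilon_l\quad(i\in I),\qquad P_{ii}=1,\quad P_{il}=0\ \text{ for }l\in I\setminus\{i\}.
$$
We have $\sigma v_i=\sum_{l\le i}Q_{il}\varepsilon_l$, where $Q_{il}=\sum_{l\le j\le i}\sigma(P_{ij})A_{jl}$. Since $\sigma v_i$ lies in $\widehat EN'$, it equals $\sum_{k\in I,\,k\le i}Q_{ik}v_k$. For $l<i$ with $l\notin I$, comparison of the coefficients of $\varepsilon_l$ gives
$$
\sigma(P_{il})A_{ll}-A_{ii}P_{il}
=\sum_{k\in I,\ l<k<i}Q_{ik}P_{kl}-\sum_{l<j\le i}\sigma(P_{ij})A_{jl}.
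$$
Apart from the $A_{jl}$, the right side involves only the $P_{kl}$ with $k<i$ and the $P_{ij}$ with $j>l$. We use induction on $i$ and, for fixed $i$, descending induction on $l$. By Lemma \ref{lemma:firstorder}, all $P_{il}$ lie in $\cL$. Thus the $v_i$ belong to $\widehat K^m$.

\emph{Step 3: descent to $\cD_K$.} Write $N'=\{v\in\cD^m:v\Pi=0\}$ for some matrix $\Pi$. After multiplication on the right by a common denominator, its entries lie in $E[\partial]$. Moving the coefficients to the right of the powers of $\partial$, we get $\Pi=\sum_\beta\Pi_\beta f_\beta$. Here the $\Pi_\beta$ have entries in $K[\partial]$, and the $f_\beta\in E$ are linearly independent over $K$.

By \eqref{equation:disjoint}, $v_i\Pi_\beta=0$ for all $i$ and $\beta$. So the common left kernel of the $\Pi_\beta$ has dimension at least $|I|=\dim N'$ over $\widehat K$. The rank of a matrix does not change under extension of skew fields, so the same holds over $\cD_K$. The kernel over $\cD_K$ is contained in $N'$, and therefore spans it.
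\end{proof}

\section{End of the proof of Theorems \ref{theorem:LW} and \ref{theorem:Y}}\label{section:proof}

\subsection{Proof of Theorem \ref{theorem:LW}}
Exponential polynomials are tame, so (2) implies (1). For the converse we use K\"ahler differentials, as Ax does for the exponential function \cite{Ax}.

Let $\Omega=\Omega_{E/\cT}$. Elements of $E$ are algebraically independent over $\cT$ if and only if their differentials are linearly independent over $E$. Since $\cT$ is stable under $\partial$ and the $\sigma_c$, the formulas
$$
\partial(f\,dg)=f'\,dg+f\,d(g'),\qquad\sigma_c(f\,dg)=\sigma_cf\;d(\sigma_cg)
$$
make $\Omega$ an $E[\partial]$-module with a semilinear action of each $\sigma_c$. As $x\in\cT$, the map $d$ is $\cW$-linear. It induces $\cD$-linear maps
$$
\phi_q:\cX_q\longrightarrow\cD\otimes_{E[\partial]}\Omega,\qquad[y]\longmapsto1\otimes dy,
$$
which commute with all $\sigma_c$.

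\begin{proposition}\label{proposition:injective}
If $q_1,\dots,q_s$ are pairwise independent, the map $\sum_j\phi_{q_j}$ is injective on $\bigoplus_j\cX_{q_j}$.
\end{proposition}

\begin{proof}
First let $s=1$ and $q=q_1$. If the kernel of $\phi_q$ is not zero, Lemma \ref{lemma:key} gives $y\in\cP_q$ with $[y]\ne0$ and $1\otimes dy=0$. The second condition means that a non-zero element of $E[\partial]$ annihilates $dy$. So $dy,dy',dy'',\dots$ are linearly dependent over $E$, and $y$ is differentially algebraic over $\cT$. By Theorem \ref{theorem:dichotomy}, $y$ is D-finite. This contradicts $[y]\ne0$.

We continue by induction on $s$. Call a vector \emph{$q_1$-finite} if its images under the nonnegative powers of $\sigma_{q_1}$ span a space of finite dimension over $\cD$. Suppose that $\sum_j\phi_{q_j}(\xi_j)=0$. By \eqref{equation:constant}, $\xi_1$ is $q_1$-finite, and hence so is $\sum_{j\ge2}\phi_{q_j}(\xi_j)$. By the induction hypothesis, each $\xi_j$ with $j\ge2$ is $q_1$-finite.

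Fix $j\ge2$. The $q_1$-finite vectors of $\cX_{q_j}$ form a $\cD$-subspace, which is stable under $\sigma_{q_j}$ because dilations commute. If it is not zero, it contains some $[y]\ne0$, by Lemma \ref{lemma:key}. The vectors $[\sigma_{q_1}^iy]$ of $\cM_{q_j}$ are then dependent over $\cD$, hence over $\cD_K$. So $\sum_iL_i\sigma_{q_1}^iy$ is D-finite for some $L_i\in\cW$, not all zero. Applying an annihilating operator, we obtain an equation \eqref{equation:general} for $y$ whose dilations are powers of $q_1$. By Proposition \ref{proposition:two} (2), $[y]=0$, a contradiction.

Thus $\xi_j=0$ for $j\ge2$, and the case $s=1$ gives $\xi_1=0$.
\end{proof}

Assume now that $y_1,\dots,y_k$ are algebraically dependent over $\cT$. By Lemma \ref{lemma:Pq}, we may suppose that any two of the $q_i$ are equal or independent. There is a nontrivial relation $\sum g_i\,dy_i=0$ with $g_i\in E$. By Proposition \ref{proposition:injective}, it yields a nontrivial relation $\sum g_i[y_i]=0$ in a single space $\cX_q$, where the sum is now over the $i$ with $q_i=q$.

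Write $g_i=\sum_\beta f_\beta p_{\beta i}$, with $p_{\beta i}\in\CC[x]$ and with $f_\beta\in E$ linearly independent over $K$. Take coordinates in a $\cD_K$-basis of $\cM_q$ and apply \eqref{equation:disjoint}. We find that $[\sum_ip_{\beta i}y_i]=0$ for every $\beta$. Choose $\beta$ such that the $p_{\beta i}$ are not all zero. Then $\sum_ip_{\beta i}y_i$ is a D-finite element of $\cP_q$. By Proposition \ref{proposition:two} (1), it is an exponential polynomial.\hfill$\Box$

\subsection{Proof of Theorem \ref{theorem:Y}}
Suppose that $Y=Y(a,b;q,x)$ is not a polynomial. Then $aq^j+b\ne0$ for all $j\ge0$, and
$$
Y'=(a+b)\,Y(qa,b;q,x),\qquad Y'-bY=a\,Y(qa,qb;q,x).
$$
By iteration, $Y(q^ma,q^lb;q,x)\in\CC[\partial]\,Y$ whenever $m\ge l\ge0$. So two series with equivalent triples have a common non-zero image under operators of $\CC[\partial]$, and they are differentially dependent.

For the converse, write
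$$
Y_i=Y(a_i,b_i;q_i,x)=\sum\beta^{(i)}_n\frac{x^n}{n!},\qquad S\beta^{(i)}=(a_iq_i^n+b_i)\,\beta^{(i)} .
$$
The quotient $S^j\beta^{(i)}/\beta^{(i)}$ is a polynomial of degree exactly $j$ in $q_i^n$. These polynomials are linearly independent over $\CC(n)$, so $Y_i$ is not D-finite.

Suppose that the $Y_i$ are differentially dependent over $\cT$. Apply Theorem \ref{theorem:LW} to their derivatives, and annihilate the resulting exponential polynomial. After discarding some indices, we get $\sum L_iY_i=0$, where the $L_i\in\cW$ are non-zero and the $q_i$ are pairwise dependent. On coefficients, this reads
\begin{equation}\label{equation:terms}
\sum_iR_i\,\beta^{(i)}=0,\qquad R_i\in\CC(n,q_i^n).
\end{equation}
Each $R_i$ is non-zero, since $Y_i$ is not D-finite. As the $q_i$ are positive, they are powers $Q^{k_i}$, $k_i\in\ZZ\setminus\{0\}$, of one number $Q>0$. Put $t=Q^n$ and $\cF=\CC(n,t)$.

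Sequences $\beta^{(i)}$ that are pairwise non-proportional over $\cF$ are linearly independent over $\cF$. Indeed, take a shortest relation $\sum u_i=0$ with $u_i\in\cF^*\beta^{(i)}$. Applying $S$ shows that all the quotients $Su_i/u_i$ are equal, so the germs $u_i/u_j$ are constant.

Suppose that $\beta^{(i)}/\beta^{(j)}=R\in\cF$. Then
$$
\frac{a_it^{k_i}+b_i}{a_jt^{k_j}+b_j}=\frac{R(n+1,Qt)}{R(n,t)}\,.
$$
At each of $t=0$ and $t=\infty$, the right side has a value of the form $Q^lr(n+1)/r(n)$, with $l\in\ZZ$ and $r\in\CC(n)^*$. This value does not depend on $n$, so it equals $Q^l$. The two Laurent polynomials on the left therefore have the same extreme exponents, and their extreme coefficients agree modulo $Q^\ZZ$. That is,
\begin{equation}\label{equation:equivalent}
q_i=q_j,\qquad a_i\in a_jQ^\ZZ,\qquad b_i\in b_jQ^\ZZ .
\end{equation}

It follows that \eqref{equation:terms} splits according to the value of $q_i$. So we may assume that all $q_i$ are equal, and repeat the argument with $Q$ equal to their common value. Two of the $\beta^{(i)}$ must then be proportional over $\cF$, and \eqref{equation:equivalent} says that their triples are equivalent.\hfill$\Box$

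\begin{remark}\rm
The canonical solutions at infinity in \cite{Zh} have the form $x^{-\mu}G(\mu;q,1/x)$. Here $G=\sum a_nx^n$ is defined by $a_0=1$ and
$$
(1-q^{n+1})\,a_{n+1}=-q^{n+1}(\mu+n)\,a_n ,
$$
so it satisfies an equation \eqref{equation:general}. If $\mu\notin\ZZ_{\le0}$, the quotient $S^ja/a$ has order exactly $j$ in $q^n$, and $G$ is not D-finite. By Theorem \ref{theorem:dichotomy}, these solutions are also differentially transcendental over $\CC(x)$.
\end{remark}

\subsection{The theorem of Adamczewski, Dreyfus and Hardouin revisited}\label{subsection:ADH}
In two cases the D-finite solutions in Theorem \ref{theorem:dichotomy} are elementary.

\begin{corollary}
Let $y\in E$ be a solution of \eqref{equation:general} that is differentially algebraic over $\cT$.
\begin{enumerate}
\item If all $L_j$ belong to $\CC[x]$, then $y$ is a rational function.
\item If all $L_j$ belong to $\CC[\partial]$ and $y\in\CC[[x]]$, then $y$ is an exponential polynomial.
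\end{enumerate}
\end{corollary}

\begin{proof}
Write $y=\sum a_nx^n$. Put $\beta_n=a_n$ in case (1) and $\beta_n=n!\,a_n$ in case (2). In both cases $\beta$ satisfies a recurrence with coefficients in $\sum_j\CC\,q_j^n$. The proof of Lemma \ref{lemma:recurrence} shows that its sections are finite over $\CC(g_1^n,\dots,g_r^n)$, where $g_1,\dots,g_r$ is a basis of $\Gamma$. By Theorem \ref{theorem:dichotomy}, they are also $\CC(n)$-finite. By Lemma \ref{lemma:separation} they are $\CC$-finite, and hence so is $\beta$.
\end{proof}

When all $q_j$ are powers of one number and $\cT$ is replaced by $\CC(x)$, assertion (1) is the $q$-difference case of the main theorem of \cite{ADH} for Laurent series.

\end{document}
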